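\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Qpur}{\mathbb{Q}_p^{\rm ur}}
\newcommand{\Kalg}{K^{\rm alg}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1 :} \textsl{#2}\par\smallskip\noindent}

\begin{document}
\title{Maximal wild monodromy through an additive equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p$ and let $K=\Qpur((\zeta_p-1)^{1/(1+q)})$. Chr\'etien and Matignon determined the monodromy extension, its ramification filtration and the conductor for curves $Y^p=1+cX^q+X^{1+q}$ over $K$. We give a short proof of their theorem. An additive equation takes the place of the monodromy polynomial, and one uniformizer gives the whole filtration.
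\end{abstract}

\section{Introduction}

Let $K$ be a finite extension of $\Qpur$, with valuation $v$, ring of integers $R$ and residue field $k$, and let $C\to\PP_K$ be a $p$-cyclic cover of genus at least $2$. Among the extensions of $K$ over which $C$ acquires stable reduction there is a smallest one, the \textsl{monodromy extension} $M/K$. It is Galois, and its group $G$ acts faithfully on the special fiber $\CC_k$ of the stable model. For the covers considered here, $G$ lies in the group $\Aut_k(\CC_k)^{\#}$ of automorphisms fixing the specializations of the ramification points. The wild monodromy is called \textsl{maximal} when $G$ contains a $p$-Sylow subgroup of that group.

For an equidistant branch locus, Lehr and Matignon \cite{LM06} constructed the stable reduction from the roots of a \textsl{monodromy polynomial}, and gave examples with maximal wild monodromy. Chr\'etien and Matignon then worked out the arithmetic of a family of unbounded genus. The purpose of this note is a simpler proof of their main result, \cite[Theorem 3.1]{CM}.

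Let $n\geq1$, $q=p^n$, $\lambda=\zeta_p-1$ with $\zeta_p$ a primitive $p$-th root of unity, and $K=\Qpur(\lambda^{1/(1+q)})$. For $c\in R$, consider the smooth projective curves
\[ C_c/K:\ Y^p=1+cX^q+X^{1+q},\qquad\qquad A_q/k:\ w^p-w=t^{1+q}. \]
For $q=2$ they are elliptic curves with origin at infinity, and $M$ is understood as the smallest field of good reduction. In section \ref{sec:main} we prove all of \cite[Theorem 3.1]{CM}, and in particular the following two statements.

\begin{thm}[Chr\'etien--Matignon]\label{intro1}
Suppose that $v(c)<v(\lambda^{p/(1+q)})$ and $v(c^p-c)\geq v(p)$. Then $C_c$ has potential good reduction, the cover $C_c\to\PP_K$ reduces to $t:A_q\to\PP_k$, and all its ramification points specialize to the point at infinity. The group $G$ is the unique $p$-Sylow subgroup of $\Aut_k(\CC_k)^{\#}$ and is extra-special of order $pq^2$. The field $M$ is the splitting field of an explicit polynomial.
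\end{thm}

\begin{thm}[Chr\'etien--Matignon]\label{intro2}
For the same values of $c$, the lower ramification groups of $G$ are
\begin{equation}\label{filtration}
G=G_0=G_1\supsetneq G_2=\dots=G_{1+q}={\rm Z}(G)\supsetneq G_{2+q}=\{1\}.
\end{equation}
The conductor exponent of $\Jac(C_c)/K$ is $(2q+1)(p-1)$. If moreover $c\in\Qpur$, the Swan conductor of $\Jac(C_c)/\Qpur$ is $1$.
\end{thm}

The proof in \cite{CM} works throughout with a root of a modified monodromy polynomial $L_c$. It finds the model by extracting an approximate $p$-th root inductively, and finds the distances between the roots from $L_c'$ and the uniqueness of the model. It then computes the ramification in two layers, the upper one by normalizing a Kummer generator and applying a formula for the different. The only other proof known to us is that of Chr\'etien \cite{Ch}, who follows the same plan for a larger family and obtains the last break there when $p=2$.

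Our proof rests on two observations. First, after a rescaling, the valuations that occur are so close to $0$ that the $p$-th power map may be treated as additive. Any approximate solution of
\[ \theta^{q^2}+\theta+c\lambda^{-p/(1+q)}=0 \]
then gives the smooth model, by the same closed formula that describes the automorphisms of $A_q$. The polynomial $L_c$ enters only through one congruence. Second, we are now free to choose $\theta$ to be an exact $p$-th power $\xi^p$. A telescoping sum produces $\nu\in M$ such that $(\xi,\nu)$ satisfies the equation of $A_q$ up to an integral error. Hence $\xi^{q/p}/\nu$ is a uniformizer of $M$, just as $t^{q/p}/w$ is one of $A_q$ at infinity, and both breaks are read off from it. This also explains the agreement, noted in \cite{CM}, between the arithmetic and geometric filtrations.

Several ingredients are borrowed. The Frattini argument in Step III and the passage from the filtration to the conductors are those of \cite{CM}. Our $h_\theta$, $\xi$ and $\nu$ are additive counterparts of the auxiliary elements in Steps III, A and D of that paper. The polynomial $\wp_\lambda$ below is the usual link between Kummer and Artin--Schreier theory \cite{SOS}, and the use of Artin--Schreier equations with small poles in characteristic $0$ goes back to MacKenzie and Whaples \cite{MW}. The equations that we find for $M$ have the same form as those used by Imai and Tsushima \cite[\S2.2]{IT} to construct Galois representations of Swan conductor one. The genus $2$ examples of \cite[\S4]{CM} are a separate matter and are not considered here.

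\section{Background}

\noindent\textbf{Notations.} Let $\pi=\lambda^{1/(1+q)}$ and $\rho=\pi^p$. The extension $K/\Qpur$ is totally and tamely ramified of degree $(p-1)(q+1)$, with uniformizer $\pi$. One may replace $\Qpur$ by its completion throughout. We extend $v$ to an algebraic closure $\Kalg$ and normalize it by $v(\pi)=1$, so that
\[ v(p)\ \geq\ v(\lambda)=q+1\ >\ v(\rho)=p. \]
The valuation of a polynomial over $\Kalg$ is the least valuation of its coefficients. \textsl{A congruence $A\equiv B$ written without modulus means $v(A-B)>0$}; neither side need be integral. A bar denotes reduction, $N^\circ$ is the ring of integers of an extension $N/K$, and $\Gamma=\Gal(\Kalg/K)$. As $k$ is algebraically closed, finite extensions of $K$ are totally ramified, and $\sigma b\equiv b$ for all $\sigma\in\Gamma$ and all integral $b$.

\medskip
1. \textit{Good reduction of curves.} Let $C/K$ be a smooth, projective, geometrically connected curve of genus $g(C)\geq1$ with a rational point. Suppose that it has a smooth projective model $\CC$ over $N^\circ$, for a finite extension $N/K$ which we may enlarge to be Galois. Such a model is unique. So the action of $\Gamma$ on $N(C)$ through the constants preserves the local ring at the generic point of $\CC_k$, and induces an action on $k(\CC_k)$. We use the following standard facts (\cite[Theorem 10.4.44]{Liu}, and \cite[\S\S1--2]{ST} for elliptic curves and Tate modules).

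\begin{thm}\label{standard}
The kernel of $\Gamma\to\Aut_k(\CC_k)$ is $\Gal(\Kalg/M)$, where $M$ is the smallest extension of $K$ over which $C$ has good reduction. For a prime $\ell\neq p$, the rational Tate modules $V_\ell(\Jac C)$ and $V_\ell(\Jac\CC_k)$ are isomorphic as $\Gamma$-modules.
\end{thm}

Good reduction can be recognized on one affine chart.

\begin{lem}\label{chart}
Let $N/K$ be finite and let $F\in N^\circ[T,W]$ be monic in $W$. Suppose that $F=0$ is an affine open subset of $C_N$, and that $\overline F=0$ is an affine open subset of a smooth projective integral curve $A/k$ of genus $g(C)$. Then the normalization $\CC$ of the $T$-line $\PP_{N^\circ}$ in $N(C)$ is smooth, and $\CC_k=A$.
\end{lem}

\begin{proof}
The scheme $\Spec N^\circ[T,W]/(F)$ is finite and flat over $\mathbb A^1_{N^\circ}$, and both its fibers over $N^\circ$ are smooth. Hence it is normal, and it is the part of $\CC$ above $\mathbb A^1_{N^\circ}$. Its special fiber is dense in $\CC_k$ because $\CC\to\PP_{N^\circ}$ is finite, and $\CC_k$ has no embedded point because $\CC$ is normal. So $\CC_k$ is integral with normalization $A$. By flatness its arithmetic genus is $g(C)=g(A)$, whence $\CC_k=A$.
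\end{proof}

2. \textit{Automorphisms of $A_q$.} The cover $t:A_q\to\PP_k$ has group $Z=\langle w\mapsto w+1\rangle$. It is \'etale outside a single point $\infty$, where $t$ and $w$ have poles of orders $p$ and $q+1$, and $2g(A_q)=q(p-1)$ \cite[Proposition 3.7.8]{St}. Put
\[ \Omega=\{a\in k \mid a^{q^2}+a=0\},\qquad h_a(T)=-\sum_{i=0}^{n-1}(a^qT)^{p^i}. \]
The additive group $\Omega$ has order $q^2$. In characteristic $p$, telescoping gives $h_a^p-h_a=a^qT-a^{q^2}T^q$ for every $a$. Let $E$ be the group of $k$-automorphisms $\sigma$ of $k(A_q)$ such that $a_\sigma:=\sigma t-t$ lies in $k$. The next result is classical (see \cite{LM05}); we include a proof for completeness.

\begin{prop}\label{group}
The group $E$ is the unique $p$-Sylow subgroup of the stabilizer of $\infty$. The homomorphism $\sigma\mapsto a_\sigma$ has image $\Omega$ and kernel $Z$. The center, the derived subgroup and the Frattini subgroup of $E$ are all equal to $Z$, that is, $E$ is extra-special of order $pq^2$. In particular, no proper subgroup of $E$ maps onto $\Omega$.
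\end{prop}

\begin{proof}
The monomials $t^iw^j$ with $j<p$ form a basis of $k[t,w]$ and have distinct pole orders. So an automorphism fixing $\infty$ has the form $t\mapsto\alpha t+a$, $w\mapsto\beta w+h_a(t)+Q(t)$ with $\deg Q\leq q/p$. The character $\alpha$ has kernel $E$ and is trivial on every $p$-subgroup. When $\alpha=1$, the equation of $A_q$ is preserved exactly when
\[ \beta=1\qquad\text{and}\qquad Q^p-Q=(a^{q^2}+a)t^q+a^{q+1}. \]
If $Q$ were not constant, $Q^p-Q$ would contain at least two non-constant monomials. So $a\in\Omega$, and for each $a\in\Omega$ there are $p$ choices of the constant $Q$. This proves the first two assertions.

Elements of $E$ above $a$ and $a'$ commute if and only if $h_a(a')=h_{a'}(a)$. For $a\neq0$ this equation has degree $q^2/p$ in $a'$, so it fails for some $a'\in\Omega$. Thus the center is $Z$. The derived and Frattini subgroups are non-trivial since $E$ is not abelian, and they lie in $Z$ since $E/Z$ is elementary abelian.
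\end{proof}

3. \textit{Computing as in characteristic $p$.} The monic polynomial
\[ \wp_\lambda(U)=\frac{(1+\lambda U)^p-1}{\lambda^p} \]
has the roots $(\zeta_p^j-1)/\lambda$ for $0\leq j<p$, and these are congruent to $j$ modulo $\lambda$. Therefore
\begin{equation}\label{AS}
\wp_\lambda(U)\equiv U^p-U \pmod\lambda,\qquad\text{so that}\qquad p/\lambda^{p-1}\equiv-1\pmod\lambda.
\end{equation}
The following estimate lets us substitute non-integral values in a congruence modulo $\lambda$.

\begin{lem}\label{transfer}
Let $P\in\lambda R[U_1,\dots,U_r]$ have total degree at most $m$, let $e\geq0$, and let $B_1,\dots,B_r\in\Kalg[T,W]$ have valuation at least $-e/m$. Then
\[ v(P(B_1,\dots,B_r))\geq q+1-e. \]
This bound is at least $1$ for $e=p$, and is $0$ for $e=q+1$.
\end{lem}

\begin{proof}
A product of at most $m$ of the $B_i$ has valuation at least $-e$.
\end{proof}

\begin{lem}\label{roots}
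Let $\beta\in K$ with $v(\beta)\geq-p$, and let $\theta\in\Kalg$ satisfy $\theta^{q^2}+\theta+\beta\equiv0$. Then $v(\theta)\geq-p/q^2$ and
\[ (\theta+T)^{q^2}+(\theta+T)+\beta\equiv T^{q^2}+T. \]
Any polynomial of degree at most $q^2$ which is congruent to $T^{q^2}+T$ has $q^2$ distinct integral roots, and they reduce bijectively onto $\Omega$.
\end{lem}

\begin{proof}
If $v(\theta)<0$, then $q^2v(\theta)=v(\beta)\geq-p$. Lemma \ref{transfer} with $m=q^2$ and $e=p$ now gives $(\theta+T)^{q^2}\equiv\theta^{q^2}+T^{q^2}$. A polynomial as in the last assertion is integral with unit leading coefficient, and its reduction is $\prod_{a\in\Omega}(T-a)$.
\end{proof}

4. \textit{Ramification groups and conductors.} Let $C$ and $M$ be as in Theorem \ref{standard}, and let $G=\Gal(M/K)$. Let $\varpi$ be a uniformizer of $M$ and $v_M=[M:K]\,v$. For $i\geq0$, the group $G_i$ consists of the $\sigma\in G$ with $v_M(\sigma\varpi/\varpi-1)\geq i$. With $J=\Jac(C)$ and $V=V_\ell(J)$, the Swan conductor and the conductor exponent are \cite[\S3]{ST}
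\begin{equation}\label{conductors}
\sw(J/K)=\sum_{i\geq1}\frac{|G_i|}{|G_0|}\codim V^{G_i},\qquad f(J/K)=\codim V^{G_0}+\sw(J/K).
\end{equation}
A tame base extension of ramification index $e$ multiplies the Swan conductor by $e$, since it multiplies all positive upper breaks by $e$ \cite[IV \S3]{Se}.

\section{Monodromy of the covers $C_c$}\label{sec:main}

\noindent\textbf{Notations.} For $c\in R$, put $f_c(X)=1+cX^q+X^{1+q}$. The modified monodromy polynomial of \cite{CM} is
\[ L_c(X)=X^{q^2}-a_n(c+X)f_c(X)^{q-1},\qquad a_n=(-1)^q(-p)^{p+p^2+\dots+q}. \]
The roots of $f_c$ are units, and they are simple because $f_c'\equiv X^q$. So the affine curve $Y^p=f_c(X)$ is smooth, $C_c$ has a single point at infinity, and the Hurwitz formula gives $2g(C_c)=q(p-1)=2g(A_q)$. We write $M/K$ for the monodromy extension of $C_c$ and $G$ for its group.

\begin{thm}\label{main}
For every $c\in R$, the curve $C_c$ has potential good reduction, the cover $C_c\to\PP_K$ reduces to $t:A_q\to\PP_k$, and its ramification points specialize to $\infty$. Hence $E$ is the unique $p$-Sylow subgroup of $\Aut_k(\CC_k)^{\#}$.
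\begin{enumerate}
\item If $v(c)\geq v(\rho)$, then $M=K$.
\item For any root $y$ of $L_c$, the curve $C_c$ has good reduction over $K(y,f_c(y)^{1/p})$. The wild monodromy is maximal if and only if $L_c$ is irreducible over $K$. In that case $M=K(y,f_c(y)^{1/p})$, and $G=E$ is extra-special of order $pq^2$.
\item Suppose that $c\equiv d^p\pmod\lambda$ for some $d\in R^\times$. Then $L_c$ is irreducible over $K$, the lower ramification filtration of $G$ is \eqref{filtration}, and $f(\Jac(C_c)/K)=(2q+1)(p-1)$. If also $c\in\Qpur$, then $\sw(\Jac(C_c)/\Qpur)=1$.
\end{enumerate}
\end{thm}

The hypotheses $v(c)<v(\rho)$ and $v(c^p-c)\geq v(p)$ of \cite{CM} imply that of part 3, with $d=c$. Indeed $c$ is then a unit, for otherwise $v(c^p-c)=v(c)<v(\rho)<v(p)$. Moreover, by part 2, $M$ is then the splitting field of $L_c(X)\prod_{L_c(y)=0}(X^p-f_c(y))\in K[X]$. So Theorem \ref{main} contains \cite[Theorem 3.1]{CM} as well as Theorems \ref{intro1} and \ref{intro2}.

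\begin{proof}
Put $\gamma=c/\rho$ and $\phi(x)=(\gamma+x)x^q$. Since $\rho^{q+1}=\lambda^p$, we have
\[ f_c(\rho x)=1+\lambda^p\phi(x),\qquad v(\gamma)\geq-p. \]
Call $\theta\in\Kalg$ \textsl{admissible} if
\[ \theta^{q^2}+\theta+\gamma\equiv0. \]
Admissible elements exist. By Lemma \ref{roots} they satisfy $v(\theta)\geq-p/q^2$, whence
\begin{equation}\label{small}
v(\phi(\theta+T))\geq-p-\frac pq\geq-(q+1),\qquad v\big(f_c(\rho(\theta+T))-1\big)\geq q+1.
\end{equation}

\step{I}{Let $\theta$ be admissible and let $\eta^p=f_c(\rho\theta)$. Then $C_c$ has good reduction over $K(\theta,\eta)$, with special fiber $A_q$.}
The substitution
\[ X=\rho(\theta+T),\qquad Y=\eta\,\big(1+\lambda(W+h_\theta(T))\big) \]
turns $Y^p=f_c(X)$ into
\begin{equation}\label{model}
\eta^p\,\wp_\lambda(W+h_\theta(T))=\phi(\theta+T)-\phi(\theta).
\end{equation}
Each term of $h_\theta$ has valuation at least $-1$. By \eqref{AS} and Lemma \ref{transfer} with $m=e=p$, the telescoping of characteristic $p$ remains valid:
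\[ \wp_\lambda(W+h_\theta(T))\equiv W^p-W+\theta^qT-\theta^{q^2}T^q. \]
Both sides have valuation at least $-p$, and $v(\eta^p-1)>p$ by \eqref{small}. So the left side of \eqref{model} satisfies the same congruence.

On the right side, the mixed terms of $(\theta+T)^q$ have valuation at least $q+1-(q-1)p/q^2>p$, while $v(\gamma+\theta+T)\geq-p$. They may therefore be dropped:
\[ \phi(\theta+T)-\phi(\theta)\equiv\theta^qT+(\gamma+\theta)T^q+T^{q+1}. \]
As $\theta$ is admissible, the difference of the two sides of \eqref{model} is congruent to $W^p-W-T^{q+1}$. After division by the unit $\eta^p$ it is monic in $W$, and Lemma \ref{chart} proves the claim. The functions $T$ and $W$ reduce to $t$ and $w$.

The automorphism $Y\mapsto\zeta_pY$ becomes $W\mapsto W+1+\lambda(W+h_\theta(T))$, which reduces to $w\mapsto w+1$. So the covering group reduces to $Z$, and the cover to $A_q\to A_q/Z=\PP_k$. At a ramification point, $X$ is a unit or is infinite, so $v(T)=-p$ or $T=\infty$. Such a point specializes to $\infty$. Thus $\Aut_k(\CC_k)^{\#}$ is the stabilizer of $\infty$, and its unique $p$-Sylow subgroup $E$ does not depend on the choice of $\theta$ and $\eta$.

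If $v(c)\geq v(\rho)$, then $\gamma\in R$ and we can take $\theta\in R$. By \eqref{AS} and Hensel's lemma, $\wp_\lambda(U)=\phi(\theta)$ has a solution $\omega\in R$, and we can take $\eta=1+\lambda\omega$. This proves part 1.

\step{II}{Let $\theta$ be admissible. The roots of $L_c$ are $q^2$ elements $\rho(\theta+b)$, where the $b$ are integral and reduce bijectively onto $\Omega$. Each $\theta+b$ is admissible.}
We have
\[ \rho^{-q^2}L_c(\rho x)=x^{q^2}-\varepsilon f_c(\rho x)^{q-1}(\gamma+x),\qquad \varepsilon=\frac{a_n}{\rho^{q^2-1}}=(-1)^q\Big(\frac{-p}{\lambda^{p-1}}\Big)^{p+\dots+q}. \]
By \eqref{AS}, $\varepsilon\equiv-1\pmod\lambda$; this includes $p=2$, where $\lambda=-2$. Take $x=\theta+T$. Then $v(\varepsilon f_c(\rho x)^{q-1}+1)>p$ by \eqref{small}, and $v(\gamma+x)\geq-p$. Using Lemma \ref{roots}, we get
\[ \rho^{-q^2}L_c(\rho(\theta+T))\equiv(\theta+T)^{q^2}+(\theta+T)+\gamma\equiv T^{q^2}+T. \]
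Since $\deg L_c\leq q^2$, the same lemma describes the roots. Putting $T=b$ shows that $\theta+b$ is admissible. In particular, by Step I, $C_c$ has good reduction over $K(y,f_c(y)^{1/p})$ for every root $y$ of $L_c$.

\step{III}{Let $\theta$ be admissible. Then $G\subseteq E$, and $a_\sigma=\overline{\theta-\sigma\theta}$ for $\sigma\in\Gamma$. The following are equivalent: (a) $G=E$; (b) the $a_\sigma$ exhaust $\Omega$; (c) $L_c$ is irreducible over $K$.}
As $\sigma$ fixes $X$, we have $\sigma T=T+\theta-\sigma\theta$. Reducing this gives the first assertion. Conditions (a) and (b) are equivalent by Proposition \ref{group}.

Fix a root $y=\rho(\theta+b)$ of $L_c$. By Step II, $y'\mapsto\overline{(y-y')/\rho}$ is a bijection from the set of roots onto $\Omega$. It sends $\sigma y$ to $a_\sigma$, because $\sigma b\equiv b$. So (b) says that $\Gamma$ is transitive on the roots, which is (c).

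When these conditions hold, $M$ has degree $pq^2$ over $K$. It lies in $K(y,f_c(y)^{1/p})$, whose degree is at most $pq^2$, so the two fields coincide. This proves part 2.

\medskip
For the rest of the proof, let $c\equiv d^p\pmod\lambda$ with $d\in R^\times$, and choose $\xi\in\Kalg$ with
\begin{equation}\label{xi}
\xi^{q^2}+\xi+d/\pi=0.
\end{equation}

\step{IV}{One has $G=E$ and $\xi\in M$, and there is $\nu\in M$ with
\begin{equation}\label{point}
v(\nu^p-\nu-\xi^{q+1})\geq0.
\end{equation}
If $\sigma\in G\setminus Z$, then $\sigma\xi-\xi$ is a unit. If $\sigma\in Z\setminus\{1\}$, then $\sigma\xi=\xi$ and $\sigma\nu-\nu$ is a unit.}
By \eqref{xi}, $v(\xi)=-1/q^2$, so $\xi$ has degree $q^2$ over $K$. By Lemma \ref{roots}, its conjugates are elements $\xi+b$, where the $b$ are integral and reduce bijectively onto $\Omega$.

Put $\theta=\xi^p$ and raise \eqref{xi} to the $p$-th power, using Lemma \ref{transfer} with $m=e=p$. Since $v(\gamma-d^p/\pi^p)\geq q+1-p\geq1$, we obtain
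\begin{equation}\label{theta}
v(\theta^{q^2}+\theta+\gamma)\geq1.
\end{equation}
So $\theta$ is admissible. If $\sigma\xi=\xi+b$, then $\sigma\theta\equiv\theta+b^p$ by the same lemma, so $a_\sigma=-\overline b^{\,p}$. These values exhaust $\Omega$. By Step III, $G=E$ and $L_c$ is irreducible.

Let $\eta^p=f_c(\rho\theta)$. By Step I, $M\subseteq K(\xi,\eta)$, and comparing degrees gives $M=K(\xi,\eta)$. The formula $a_\sigma=-\overline b^{\,p}$ shows that $b$ is a unit when $\sigma\notin Z$. When $\sigma\in Z$ it gives $\overline b=0$, hence $b=0$.

Now set
\[ \omega=\frac{\eta-1}{\lambda},\qquad \nu=-\omega-\sum_{i=0}^{n}\xi^{(q+1)p^i}. \]
We have $\wp_\lambda(\omega)=\phi(\theta)$, and $\wp_\lambda$ is monic and integral of degree $p$. So $v(\omega)\geq-(q+1)/p$ by \eqref{small}. The other terms of $\nu$ have valuation at least $-(q+1)/q\geq-(q+1)/p$. By \eqref{AS} and Lemma \ref{transfer} with $m=p$ and $e=q+1$, the element $\nu^p-\nu$ differs by an integral element from
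\begin{align*}
-\wp_\lambda(\omega)-\sum_{i=0}^n\big(\xi^{(q+1)p^{i+1}}-\xi^{(q+1)p^i}\big)&=-\phi(\theta)-\theta^{q(q+1)}+\xi^{q+1}\\
&=\xi^{q+1}-\theta^q(\theta^{q^2}+\theta+\gamma).
\end{align*}
The last product is integral by \eqref{theta}, since $v(\theta^q)=-p/q\geq-1$. This proves \eqref{point}.

Finally, an element $\sigma\neq1$ of $Z$ fixes $\xi$, so it multiplies the unit $\eta$ by a primitive $p$-th root of unity $\zeta$. Thus $\sigma\nu-\nu=(1-\zeta)\eta/\lambda$ is a unit.

\step{V}{The filtration and the conductors.}
As $v_M=pq^2v$, we have $v_M(\xi)=-p$, and then $v_M(\nu)=-(q+1)$ by \eqref{point}. Hence
\[ \varpi=\xi^{q/p}/\nu \]
is a uniformizer of $M$. If $\sigma\in Z\setminus\{1\}$, Step IV gives
\[ v_M\Big(\frac{\sigma\varpi}{\varpi}-1\Big)=v_M\Big(\frac{\nu-\sigma\nu}{\sigma\nu}\Big)=q+1. \]
Let $\sigma\in G\setminus Z$. By \eqref{point}, the element $\xi\varpi^p-1=\xi^{q+1}/\nu^p-1$ has valuation $(p-1)(q+1)>p$ in $M$. Also $v_M(p)>p$. Therefore
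\[ \Big(\frac{\sigma\varpi}{\varpi}-1\Big)^p\equiv\Big(\frac{\sigma\varpi}{\varpi}\Big)^p-1\equiv\frac{\xi}{\sigma\xi}-1\pmod{\varpi^{p+1}}. \]
The right side has valuation exactly $p$ in $M$, because $\sigma\xi-\xi$ is a unit. So $v_M(\sigma\varpi/\varpi-1)=1$, and \eqref{filtration} is proved.

Let $V=V_\ell(\Jac C_c)\simeq V_\ell(\Jac A_q)$. The endomorphism $\sum_{\sigma\in Z}\sigma$ of $\Jac(A_q)$ factors through $\Jac(A_q/Z)=0$, and it acts on $V^Z$ as multiplication by $p$. So $V^Z=0$, and $\codim V^{G_i}=q(p-1)$ for $0\leq i\leq q+1$. By \eqref{conductors},
\begin{align*}
\sw(\Jac(C_c)/K)&=q(p-1)\Big(1+q\cdot\frac{p}{pq^2}\Big)=(q+1)(p-1),\\
f(\Jac(C_c)/K)&=q(p-1)+(q+1)(p-1)=(2q+1)(p-1).
\end{align*}
If $c\in\Qpur$, the curve is defined over $\Qpur$. Since $K/\Qpur$ is tame with ramification index $(q+1)(p-1)$, we get $\sw(\Jac(C_c)/\Qpur)=1$.
\end{proof}

\noindent\textbf{Remarks :}
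\begin{enumerate}
\item The computation of the breaks in Step V applies word for word to $E$ acting on $k(A_q)$, with the valuation at $\infty$ and with $(t,w)$ in place of $(\xi,\nu)$. So the arithmetic and geometric filtrations of $G=E$ coincide.
\item The error in \eqref{point} can be removed. By Lemma \ref{transfer}, $(\nu+T)^p-(\nu+T)-\xi^{q+1}$ is congruent to $T^p-T$ plus an integral constant. Hensel's lemma gives $\nu_0\in M$ with $\nu_0^p-\nu_0=\xi^{q+1}$. As $v_M(\nu_0)=-(q+1)$ is prime to $p$, we have $M=K(\xi,\nu_0)$. Together with \eqref{xi}, this presents $M$ by equations of the form used in \cite[\S2.2]{IT}.
\item Every unit $c$ of $\Qpur$ is a $p$-th power modulo $p$. Part 3 of Theorem \ref{main} therefore gives $\sw(\Jac(C_c)/\Qpur)=1$ for all such $c$, without the condition $v(c^p-c)\geq v(p)$.
\end{enumerate}

\end{document}
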